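# Coherent States Measurement Entropy: Spectral Bounds and Sharp Semiclassical Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent states (CS) measurement entropy is the entropy rate of the outcomes of a repeated approximate measurement. For every measurable partition we determine it, up to a factor depending only on the number of cells, from the spectrum of the measurement chain killed when it changes cell. For spin coherent states this settles the role of the logarithm in the known semiclassical bound $\ln j/\sqrt j$. If successive outcomes differ with probability $O(j^{-\alpha})$, $0<\alpha\le 1/2$, then the entropy is $O(j^{-\alpha}(\ln j)^{1-\alpha})$, and the exponent $1-\alpha$ is optimal. For every partition of finite perimeter we find an asymptotic formula, and a necessary and sufficient condition for a perimeter law. For two hemispheres the entropy is asymptotic to $h/\sqrt{2\pi j}$, where $3.64<h<3.76$.

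## I. Introduction

Słomczyński and Życzkowski [1] proposed to quantify quantum chaos by the entropy of a sequence of approximate measurements based on coherent states. Such measurements give random outcomes even when the dynamics is trivial. Their entropy in that case is the *CS-measurement entropy* $H_{mes}$, and it is subtracted from the total entropy to define the dynamical one.

Kwapień, Słomczyński and Życzkowski [2] studied $H_{mes}$ for spin $j$ on the sphere. For two hemispheres they obtained the Markovian upper bound

$$H_{mes}\le G_2\sim \frac{\ln j}{2\sqrt{2\pi j}},\tag{1.1}$$

and left open whether the logarithm belongs to $H_{mes}$ or only to the approximation. Iterated function systems allow one to compute the entropy at fixed $j$ [2,4,5]. The explicit lower bounds in [2–4] are accurate for fine partitions, but become negative when the partition is fixed and $j$ is large. A logarithm of the same kind appears in the one-step conditional entropy of finely sampled quantized Gaussian processes [6]. For finite hidden Markov chains with rare transitions it persists in the entropy rate [7]. We know of no earlier determination of the semiclassical order of $H_{mes}$, even for hemispheres.

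Here we treat all measurable partitions. The main tool is a two-sided spectral estimate of $H_{mes}$, valid for any family of coherent states and any $j$. On the sphere it shows that the logarithm in (1.1) is absent for regular boundaries. For general partitions of finite perimeter its square root can occur, and no higher power can.

Sect. II states the spectral estimate, and sect. III collects the facts we need on spin coherent states. Sect. IV gives the optimal logarithmic correction for rough partitions. Sect. V gives the exact asymptotics for partitions of finite perimeter, and sect. VI concludes. The proofs are in the appendices.

## II. Measurement Entropy and the Killed Chain

### A. CS-measurement entropy

Let $\Omega$ be a compact connected phase space with a probability measure $\mu$ of full support. Let $x\mapsto|x\rangle\in\mathbb C^N$ be continuous, with $\langle x|x\rangle=N$ and $\int|x\rangle\langle x|\,d\mu=I$. The kernel

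$$K(x,y)=\frac1N|\langle x|y\rangle|^2\tag{2.1}$$

defines a self-adjoint Markov operator on the real space $L^2(\mu)$, whose scalar product we denote by $(\cdot,\cdot)$. Since $(f,Kf)=N^{-1}\,\mathrm{tr}\big[(\int f(x)|x\rangle\langle x|\,d\mu)^2\big]$, we have $0\le K\le I$.

Let $(X_n)_{n\in\mathbb Z}$ be the stationary Markov chain with kernel $K$. It is reversible. It is also ergodic, because $K$ is positive near the diagonal and $\Omega$ is connected. We write $\mathbb P_x$ for the law of the chain started at $x$.

Let $\mathcal C=\{E_1,\dots,E_k\}$ be a measurable partition with at least two cells of positive measure. Let $Y_n$ be the label of the cell containing $X_n$. The CS-probabilities of [1,2] are the finite-dimensional distributions of $Y$, and

$$H_{mes}=\lim_{n\to\infty}\frac1n H(Y_1,\dots,Y_n).$$

We call $p=\mathbb P(Y_0\ne Y_1)>0$ the *switching probability*. The Markovian approximation $G_2=H(Y_1|Y_0)$ behaves like $p\ln(1/p)$ when the partition is fixed and $p\to0$.

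### B. Spectral bounds

The chain killed at its first change of cell has the transition operator

$$W=\sum_{a=1}^k 1_{E_a}K\,1_{E_a},\qquad 0\le W\le I,$$

of rank at most $kN^2$. Clearly $p=(1,(I-W)1)$. With the convention $0\ln0=0$, we define

$$\mathcal S=-\big(1,(I-W)\ln(I-W)\,1\big).\tag{2.2}$$

**Theorem 1.** *For every family of coherent states and every partition,*

$$\max(p,\mathcal S)\le H_{mes}\le \mathcal S+p\Big[1+\ln\Big(1+\frac{\mathcal S}{p}\Big)+\ln(k-1)\Big].\tag{2.3}$$

The proof is in Appendix A. It applies to any function of an ergodic reversible chain with nonnegative spectrum.

For two cells, the two sides of (2.3) differ by a factor of at most $2+\ln2$. For fixed $k$, their ratio tends to one as $\mathcal S/p\to\infty$. Both sides can be found by diagonalizing one finite matrix.

For estimates it is convenient to use the probability $Q(t)=(1,(I-W^t)1)$ that $Y_0,\dots,Y_t$ are not all equal. The identity

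$$\sum_{t\ge2}\frac{1-\lambda^t}{t(t-1)}=(1-\lambda)\big(1-\ln(1-\lambda)\big)$$

and Theorem 1 give

$$\mathcal S+p=\sum_{t\ge2}\frac{Q(t)}{t(t-1)},\qquad \frac12\le\frac{H_{mes}}{\mathcal S+p}\le2+\ln(k-1).\tag{2.4}$$

### C. Runs of equal outcomes

Let $\mathbb P^*=\mathbb P(\,\cdot\,|Y_{-1}\ne Y_0)$, and let $\mathbb E^*$ and $H^*$ be the corresponding expectation and entropy. Let $\dots<T_0=0<T_1<\dots$ be the times at which the outcome changes. The run lengths are $\tau_i=T_i-T_{i-1}$, and $\tau=\tau_1$. Under $\mathbb P_x$ we define $T_i$ and $\tau_i$ for $i\geq1$ in the same way.

Put $\ell(t)=\sum_{1\le i<t}1/i$, so that $\ln t\le\ell(t)\le\ln(2t-1)$. We show in Appendix A that

$$\mathcal S=p\,\mathbb E^*\ell(\tau).\tag{2.5}$$

Thus each switch carries an entropy of order $1+\mathbb E^*\ln\tau$. The Markovian approximation replaces $\mathbb E^*\ln\tau$ by $\ln\mathbb E^*\tau=\ln(1/p)$, which can be much larger.

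The new ingredient of the proof is the inequality

$$\mathbb E^*\big[(2\tau-1)\,g_\tau(X_0)\big]\le1,\qquad g_t(x)=\mathbb P_x(\tau=t).\tag{2.6}$$

It says that the length of a run remains unpredictable even if its exact starting point is known. It is an averaged relative of the "surprise" bounds of Norris, Peres and Zhai [8], with no dependence on the size of the state space.

We combine (2.6) with four classical tools: Abramov's formula [9], Birch's conditioning on the hidden state [10], Wyner's entropy bound [11], and the spectral representation of exit times [12].

## III. Spin Coherent States

From now on $\Omega$ is the unit sphere $\mathbb S^2$ with geodesic distance $d$, and $\mu$ is the normalized area. For spin $j$ we have $N=2j+1$ and [2]

$$K(x,y)=N\cos^{4j}\big(d(x,y)/2\big).$$

We write $p_j$ when the spin has to be indicated. The letters $c,C$ denote positive constants depending at most on $k$ and on the exponent $\alpha$ used below.

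One step of the chain follows a geodesic in a uniformly chosen direction. Its length $\Xi$ satisfies $\mathbb P(\Xi>r)=\cos^{4j+2}(r/2)\le e^{-jr^2/2}$ for $0\le r\le\pi$. Hence $\mathbb E\,\Xi\le\sqrt{\pi/(2j)}$ and $\mathbb E\,\Xi^2\le2/j$.

Integrate the derivative of a Lipschitz function $f$ along this geodesic, and use the invariance of the uniform measure under the geodesic flow. This gives

$$\mathbb E|f(X_1)-f(X_0)|\le\sqrt{\frac{2}{\pi j}}\int|\nabla f|\,d\mu,\qquad (f,(I-K)f)\le\frac1{2j}\int|\nabla f|^2d\mu.\tag{3.1}$$

Let $\mathrm{Per}(E)$ be the De Giorgi perimeter [13]. The total length of the interfaces is $\mathrm{Per}(\mathcal C)=\frac12\sum_a\mathrm{Per}(E_a)$. Approximating indicator functions by smooth ones in (3.1), we obtain

$$p_j\le\frac{\mathrm{Per}(\mathcal C)}{(2\pi)^{3/2}\sqrt j}.\tag{3.2}$$

On spherical harmonics of degree $l\le2j$ the operator $K$ has the eigenvalue $\prod_{i=1}^l\frac{N-i}{N+i}$, and it vanishes on those of higher degree [14]. This eigenvalue is at most $e^{-l(l+1)/N}$. The $s$-step kernel therefore satisfies

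$$K^s(x,y)\le1+\sum_{l\ge1}(2l+1)e^{-sl(l+1)/N}\le1+\frac{3N}{2s}.\tag{3.3}$$

## IV. Semiclassical Regime for Arbitrary Partitions

Let $\Gamma$ be the union of the topological boundaries of the cells, and let $\Gamma_r$ be its $r$-neighbourhood.

**Theorem 2.** *Let $0<\alpha\le1/2$.*

**(a)** *If $\mu(\Gamma_r)\le Mr^{2\alpha}$ for all $r>0$, then $H_{mes}\le CMj^{-\alpha}$.*

**(b)** *For every partition, every $j\ge4$ and every integer $L\ge1$,*

$$H_{mes}\le C\big(p_j+p_{2j}+\dots+p_{Lj}+e^{-L}\big).\tag{4.1}$$

*In particular, $p_j=O(j^{-\alpha})$ implies*

$$H_{mes}=O\big(j^{-\alpha}(\ln j)^{1-\alpha}\big).\tag{4.2}$$

**(c)** *If $\alpha<1/2$, there is a two-cell partition with $p_j=O(j^{-\alpha})$ such that $H_{mes}\ge cj^{-\alpha}(\ln j)^{1-\alpha}$ for infinitely many $j$. For any positive sequence $\omega_j\to0$, there is a two-cell partition of finite perimeter such that $H_{mes}\ge\omega_j\sqrt{\ln j/j}$ for infinitely many $j$.*

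Parts (a) and (b) are proved in Appendix B, and part (c) in Appendix C.

Part (a) covers piecewise smooth boundaries, and fractal boundaries of finite upper Minkowski content in dimension $2-2\alpha$. For these the entropy has no logarithmic correction. Part (b) shows that whenever $p_j$ is of exact order $j^{-\alpha}$, the Markovian approximation is too large by a factor at least of order $(\ln j)^\alpha$. By (3.2), every partition of finite perimeter satisfies

$$H_{mes}=O\big(\sqrt{\ln j/j}\,\big),$$

and by (c) no smaller rate holds throughout this class.

The extremal cells are built from many small caps of radius $(j\ln j)^{-1/2}$. The chain tends to return to a larger cap many times, which produces short runs. Smaller caps are seldom visited. A similar critical size of holes is familiar from the "crushed ice" problem [15].

## V. Measurement Entropy for Partitions of Finite Perimeter

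### A. The Gaussian walk

Near a flat interface, the rescaled normal coordinate of the chain is a Gaussian random walk. Let $(V^-,V^+)$ have density $e^{-(u+v)^2/2}$ on $(0,\infty)^2$. Put $\xi_{-1}=-V^-$ and $\xi_0=V^+$, and continue with independent standard normal increments. This is the walk started from Lebesgue measure and conditioned to cross zero upwards at time $0$.

Let $\tau^0_1,\tau^0_2,\dots$ be the lengths of its runs of constant sign. Let $V_i^-$ and $V_i^+$ be its distances from zero just before and just after the $i$-th sign change, with $V_0^\pm=V^\pm$. The walk is recurrent and preserves Lebesgue measure. By inducing, the sequence $(V_i^-,V_i^+,\tau^0_{i+1})$ is therefore stationary (see [16]). Define

$$h=\lim_{m\to\infty}\frac1mH(\tau^0_1,\dots,\tau^0_m),\qquad \sigma=\mathbb E\,\ell(\tau_1^0).$$

In Appendix D we prove

$$\mathbb P(\tau^0_1\ge t)=\frac1{\sqrt t},\qquad \sigma=\sum_{t\ge1}\frac1{t\sqrt{t+1}},\qquad 3.64<h<3.76.\tag{5.1}$$

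### B. Exact asymptotics

**Theorem 3.** *If $\mathrm{Per}(\mathcal C)<\infty$, then as $j\to\infty$*

$$p_j\sim\frac{\mathrm{Per}(\mathcal C)}{(2\pi)^{3/2}\sqrt j},\qquad \liminf\frac{\mathcal S}{p_j}\ge\sigma,\qquad H_{mes}\sim\mathcal S+(h-\sigma)\,p_j.\tag{5.2}$$

*Consequently the perimeter law*

$$H_{mes}\sim\frac{h\,\mathrm{Per}(\mathcal C)}{(2\pi)^{3/2}\sqrt j}\tag{5.3}$$

*holds if and only if $\mathcal S/p_j\to\sigma$. It holds for every partition with $\mu(\Gamma_r)=O(r)$. If $\mathrm{Per}(\mathcal C)=\infty$, then $\sqrt j\,H_{mes}\to\infty$.*

The proof is in Appendix E. The first relation in (5.2) is a spherical version of Dávila's formula [17]. The third also applies to the partitions of finite perimeter in Theorem 2(c), for which (5.3) can fail.

Two hemispheres have $\mathrm{Per}(\mathcal C)=2\pi$, so

$$H_{mes}\sim\frac{h}{\sqrt{2\pi j}}.\tag{5.4}$$

This answers the question of [2]. Theorem 3 and the isoperimetric inequality also show that a cap and its complement minimize $\liminf\sqrt j\,H_{mes}$ among all two-cell partitions with given areas.

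## VI. Conclusions

Up to a factor depending on the number of cells, the CS-measurement entropy is the switching probability times one plus the mean logarithm of the run length. On the sphere this gives the optimal upper bound (4.2) and the asymptotic formula (5.2).

The exponent $1-\alpha$ is a two-dimensional effect. On $\mathbb S^2\times\mathbb S^2$ the full logarithm can occur, as shown at the end of Appendix C.

We have no closed form for $h$ and no rate of convergence in (5.2). Our proof of Theorem 1 needs reversibility, so it does not cover the CS-entropy of a general unitary map.

## Appendix A: Spectral bounds

*Proof of (2.5), (2.6) and Theorem 1.*

Put $Z_i=(\tau_i,Y_{T_i})$, and write $Z_1^m=(Z_1,\dots,Z_m)$, with similar notation for other sequences. The first return map to $\{Y_{-1}\ne Y_0\}$ preserves $\mathbb P^*$, so $(X_{T_i},Z_i)_{i\in\mathbb Z}$ is stationary. By Kac's lemma $\mathbb E^*\tau=1/p$, so $Z_1$ has finite entropy. The sequence $Z$ determines $Y$.

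Abramov's formula [9] states that the entropy of an ergodic system equals the measure of a set times the entropy of the map induced on it. Hence $H_{mes}/p$ is the entropy rate of $Z$, and for every $m$

$$\frac1mH^*(\tau_1^m|X_0)\le\frac{H_{mes}}p\le\frac1mH^*(Z_1^m).\tag{A1}$$

For the left inequality, write $mH_{mes}/p=H^*(Z_1^m|Z_i,\ i\le0)$. Then condition further on $(X_n)_{n\le0}$ and use the Markov property.

Let $b=(I-W)1$, so that $b(x)=\mathbb P_x(Y_1\ne Y_0)$ and $g_t=W^{t-1}b$. By reversibility, $X_0$ has density $b/p$ under $\mathbb P^*$. Let $\rho$ be the spectral measure of $W$ in the vector $1$. Then

$$p\,\mathbb P^*(\tau>t)=(b,W^t1)=\int(1-\lambda)\lambda^t\,d\rho.\tag{A2}$$

Dividing by $t$ and summing over $t\ge1$ gives (2.5).

The kernel of $W$ is symmetric and nonnegative. Thus for every $f\in L^2(\mu)$

$$(f,(I-W)f)=\int bf^2d\mu+\frac12\iint W(x,y)\big(f(x)-f(y)\big)^2d\mu\,d\mu\ge\int bf^2d\mu.$$

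Taking $f=g_t$ we get $\int bg_t^2\,d\mu\le\int\lambda^{2t-2}(1-\lambda)^3d\rho$. Since $\sum_{t\ge1}(2t-1)\lambda^{2t-2}=(1+\lambda^2)/(1-\lambda^2)^2$ and $\rho$ is supported in $[0,1]$,

$$\mathbb E^*[(2\tau-1)g_\tau(X_0)]=\frac1p\sum_{t\ge1}(2t-1)\int bg_t^2\,d\mu\le\frac1p\int(1-\lambda)\frac{1+\lambda^2}{(1+\lambda)^2}\,d\rho\le1.$$

This is (2.6). Jensen's inequality now gives

$$H^*(\tau|X_0)=-\mathbb E^*\ln g_\tau(X_0)\ge\mathbb E^*\ln(2\tau-1)\ge\mathcal S/p.$$

Together with (A1) for $m=1$, this proves $H_{mes}\ge\mathcal S$.

Next, $-q\ln q\ge q(1-q)$ and $K^2\le K$ imply

$$H_{mes}\ge H(Y_1|X_0)\ge\sum_a(1_{E_a},(I-K^2)1_{E_a})\ge\sum_a(1_{E_a},(I-K)1_{E_a})=p.$$

For the upper bound, let $\zeta$ be any random positive integer and let $\theta>0$. Compare the law of $\zeta$ with the weights $t^{-1-\theta}$, whose sum is at most $1+1/\theta$. Gibbs' inequality gives

$$H(\zeta)\le(1+\theta)\,\mathbb E\ln\zeta+\ln(1+1/\theta).\tag{A3}$$

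We have $H_{mes}/p\le H^*(Z_1|Y_0)\le H^*(\tau)+\ln(k-1)$ and $\mathbb E^*\ln\tau\le\mathcal S/p$. Applying (A3) with $\theta=p/\mathcal S$ proves (2.3). If $\mathcal S=0$, let $\theta\to\infty$ instead. ∎

## Appendix B: Upper bounds on the sphere

*Proof of Theorem 2(a) and (b).* We use two lemmas, whose proofs close this appendix.

**Lemma 1.** *If $f$ is Lipschitz and vanishes on $\Gamma$, then*

$$Q(t)\le2\int(1-f)^2d\mu+\frac tj\int|\nabla f|^2d\mu.$$

**Lemma 2.** *For each spin $J\ge4$ there is a partition $\mathcal C'$ with the same set of labels and the following properties.*

1. *The set $D$ on which the labels of $\mathcal C$ and $\mathcal C'$ differ has $\mu(D)\le Cp_J$.*
2. *The boundaries of $\mathcal C'$ are covered by $n\le CJp_J$ closed caps of radius $J^{-1/2}$.*
3. *$\mathrm{Per}(\mathcal C')\le C\sqrt J\,p_J$.*

For (a), take $f=\min(1,d(\cdot,\Gamma)/r)$ with $r=\sqrt{t/j}$. Lemma 1 gives

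$$Q(t)\le3M(t/j)^\alpha,\tag{B1}$$

and the claim follows from (2.4).

For (b), let $u\ge1$ be an integer and let $e^{u-1}<t\le e^u$. Then $t\ge2$ and $\ln t\ge u/2$. Apply Lemma 2 with $J=uj$, and let $z_1,\dots,z_n$ be the centres of the caps. Put

$$f_i(x)=\min\Big\{1,\ \frac{4\ln_+\big(\sqrt j\,d(x,z_i)\big)}{\ln t}\Big\},\qquad f=\min_if_i,$$

with $f=1$ if $n=0$. Since $J\ge j$, the function $f$ vanishes on the boundaries of $\mathcal C'$. In polar coordinates about $z_i$,

$$\int(1-f_i)^2d\mu\le\frac{\sqrt t}{4j},\qquad \int|\nabla f_i|^2d\mu\le\frac2{\ln t}.$$

The corresponding integrals for $f$ are at most $n$ times these bounds. Let $Q'$ be the function $Q$ for the partition $\mathcal C'$ at spin $j$. Lemma 1 gives $Q'(t)\le3nt/(j\ln t)$. Therefore

$$Q(t)\le Q'(t)+(t+1)\mu(D)\le Ct\,p_{uj}.$$

The terms of the series (2.4) with $e^{u-1}<t\le e^u$ thus contribute at most $Cp_{uj}$. Since $Q\le1$, the terms with $t>e^L$ contribute at most $2e^{-L}$. This proves (4.1). The choice $L=\lceil\ln j\rceil$ gives (4.2). ∎

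*Proof of Lemma 1.* We have $0\le I-W^t\le I$ and $I-W^t\le t(I-W)$. Writing $1=(1-f)+f$, we get

$$Q(t)\le2\|1-f\|^2+2t\sum_a\big(f1_{E_a},(I-K)f1_{E_a}\big).$$

Each $f1_{E_a}$ is Lipschitz, with gradient $1_{E_a}\nabla f$ almost everywhere. Now apply (3.1). ∎

*Proof of Lemma 2.* Let $r=J^{-1/2}$, and let $\Pi_i$ be the Voronoi cells of a maximal $r$-separated set. Each $\Pi_i$ is convex, contains a cap of radius $r/2$, and lies in a closed cap of radius $r$. Give all of $\Pi_i$ a label $a_i$ that maximizes $\mu(\Pi_i\cap E_a)$. This defines $\mathcal C'$.

At spin $J$ we have $K(x,y)\ge cJ$ whenever $d(x,y)\le4r$. For each $x\in\Pi_i$, the points of $\Pi_i$ whose original label differs from that of $x$ have measure at least $\mu(\Pi_i\setminus E_{a_i})$. Hence

$$p_J\ge cJ\sum_i\mu(\Pi_i)\,\mu(\Pi_i\setminus E_{a_i})\ge c\,\mu(D).$$

Call $\Pi_i$ mixed if it touches some $\Pi_{i'}$ with $a_{i'}\ne a_i$. The set $(\Pi_i\cap E_{a_i})\times(\Pi_{i'}\cap E_{a_{i'}})$ then contributes at least $c/J$ to $p_J$. These sets are disjoint for different $i$, so there are at most $CJp_J$ mixed cells. Their boundaries cover those of $\mathcal C'$, and by convexity each has length at most $2\pi r$. ∎

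## Appendix C: Partitions with large entropy

*Proof of Theorem 2(c).* Write $H_j(F)$ and $p_j(F)$ for the entropy and switching probability of $\{F,F^c\}$ at spin $j$. Both are subadditive under the symmetric difference $\triangle$. Also $H_j(F)\le\eta(\mu(F))$, where $\eta$ is the binary entropy function.

**Lemma 3.** *Let $0<\gamma\le1$ and $r=(j\ln j)^{-1/2}$. For all sufficiently large $j$ there is a finite union $F$ of caps such that*

$$\mu(F)\le\gamma r^{2\alpha},\qquad \mathrm{Per}(F)\le4\pi\gamma r^{2\alpha-1},\qquad H_j(F)\ge c_1\gamma r^{2\alpha}\ln j,$$

*where $c_1>0$ depends only on $\alpha$.*

Take $\gamma_n=1$ if $\alpha<1/2$, and $\gamma_n=2^{-n}$ if $\alpha=1/2$. We choose spins $j_n$ inductively, with corresponding radii $r_n$ and sets $F_n$ from Lemma 3. Put $\beta_n=c_1\gamma_nj_n^{-\alpha}(\ln j_n)^{1-\alpha}$, and fix $\delta_n\in(0,1/2]$ with $\eta(\delta_n)\le\beta_n/4$. We take $j_n$ so large that:

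1. $H_{j_n}(F_1\triangle\cdots\triangle F_{n-1})\le\beta_n/4$. This is possible because, by part (a), the left side is $O(j_n^{-1/2})$.
2. $r_n\le r_{n-1}/2$, and $\mu(F_n)\le2^{-n}\delta_i$ for all $i<n$.
3. $\omega_{j_n}\le c_1\gamma_n/2$, in the case $\alpha=1/2$.

Let $E$ be the limit in measure of $F_1\triangle\cdots\triangle F_n$. It differs from the $n$-th term by a set of measure at most $\delta_n$. Subadditivity gives

$$H_{j_n}(E)\ge\beta_n-\beta_n/4-\beta_n/4=\beta_n/2.$$

If $\alpha=1/2$, then $\mathrm{Per}(E)\le4\pi\sum_n\gamma_n<\infty$, and condition 3 finishes the proof. If $\alpha<1/2$, then $p_J(F_n)\le2\mu(F_n)$ and (3.2) give, for every spin $J$,

$$p_J(E)\le CJ^{-\alpha}\sum_n\min\big\{(Jr_n^2)^\alpha,\ (Jr_n^2)^{\alpha-1/2}\big\}\le CJ^{-\alpha}.$$

The last sum is bounded because $r_n\le r_{n-1}/2$. ∎

*Proof of Lemma 3.* Let $F$ be the union of $m=\lceil\gamma r^{2\alpha-2}\rceil$ caps $B_1,\dots,B_m$ of radius $r$. Choose their centres independently and uniformly. Each cap has measure $v=\sin^2(r/2)$. For large $j$ the first two bounds of the lemma hold for every choice of centres, and $\gamma r^{2\alpha}/\pi^2\le mv\le j^{-\alpha}$.

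For $2\le t\le j^\alpha$, put $R=\sum_{s=1}^t\sum_{i=1}^m1_{B_i}(X_s)$. Average over both the chain and the centres. Then $\mathbb ER=tmv\le1$. Each term of $\mathbb ER^2$ involving two different caps equals $v^2$. Applying (3.3) to the other terms, we get

$$\mathbb ER^2\le(tmv)^2+tmv\Big[1+2v\sum_{s=1}^t\Big(1+\frac{3N}{2s}\Big)\Big]\le C\,tmv.\tag{C1}$$

Here we used $v\le1/(4j\ln j)$. By the Cauchy–Schwarz inequality, $\mathbb P(R>0)\ge c\,tmv$.

If $R>0$ and $X_0\notin F$, the outcome has changed by time $t$. So the mean of $Q(t)$ over the centres is at least $(ct-1)mv$. By (2.4), the mean of $H_j(F)$ is at least $\frac12mv\,(c\ln\lfloor j^\alpha\rfloor-1)$. Some choice of centres gives at least this value. ∎

*Remark.* On $\mathbb S^2\times\mathbb S^2$, with product coherent states of spin $j$, let $\alpha<1/2$. Use $m=\lceil r^{2\alpha-4}\rceil$ products of two caps of radius $r=j^{-1/2}$. The right side of (3.3) is now squared and $v$ is of order $j^{-2}$, so (C1) still holds. Moreover $p_J(F)\le C\min(r^{2\alpha},r^{2\alpha-1}J^{-1/2})$, and condition 1 can be met using the bound $G_2=O(\ln j/\sqrt j)$. The same construction therefore gives a partition with $p_j=O(j^{-\alpha})$ and $H_{mes}\ge cj^{-\alpha}\ln j$ for infinitely many $j$.

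## Appendix D: The constant $h$

*Proof of (5.1).* Let $s_i$ be the partial sums of the increments, counted from time $-1$. Given these sums, the starting points for which $\xi_{-1}<0<\xi_0,\dots,\xi_{t-1}$ form an interval of length $(\min_{1\le i\le t}s_i)^+$.

With $M_t=\max_{0\le i\le t}(-s_i)$, this length equals $M_t-\max_{1\le i\le t}(-s_i)$. Its mean is $\mathbb EM_t-\mathbb EM_{t-1}$. Kac's identity $\mathbb EM_t=\sum_{i=1}^t\mathbb E(-s_i)^+/i$ [18] shows that this mean is $1/\sqrt{2\pi t}$. Dividing by the value at $t=1$ gives $\mathbb P(\tau_1^0\ge t)=t^{-1/2}$, and hence the formula for $\sigma$.

Thus $\tau_1^0$ is distributed as the integer part of a variable with density $\frac12x^{-3/2}$ on $[1,\infty)$. That variable has differential entropy $3+\ln2$. It follows that

$$H(\tau_1^0)=3+\ln2+\sum_{t\geq1}\mathbb P(\tau_1^0=t)\,D_t,$$

where $D_t\ge0$ is the relative entropy of the conditional density on $[t,t+1)$ with respect to the uniform one.

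If $\phi$ has oscillation $w$ on a unit interval, the density proportional to $e^\phi$ has relative entropy $\int_0^1\theta\,\mathrm{Var}_\theta(\phi)\,d\theta\le w^2/8$. Here $\mathrm{Var}_\theta$ refers to the density proportional to $e^{\theta\phi}$. So $D_t\le\frac9{32}\ln^2(1+1/t)$. Separating the cases $t=1$, $t=2$ and $t\ge3$, we obtain

$$h\le H(\tau_1^0)\le3+\ln2+\tfrac9{32}\,(0.293\cdot0.481+0.130\cdot0.165+0.578\cdot0.083)<3.76.$$

The pair $(V^-,V^+)$ has differential entropy $\frac12\mathbb E(V^-+V^+)^2=1$, and $\mathbb E(V^\pm)^2=2/3$. On the half-line, the half-normal law maximizes entropy at a given second moment. Each marginal therefore has entropy at most $\frac12\ln(\pi e/3)$, and the mutual information satisfies

$$I(V^-;V^+)\le\ln(\pi/3).$$

For every $i\geq1$, the variables

$$(V^+,\tau^0_1,\dots,\tau_i^0),\qquad V_i^-,\qquad V_i^+,\qquad (\tau^0_{i+1},\tau^0_{i+2},\dots)$$

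form a Markov chain in this order. The data processing inequality gives $h\ge H(\tau^0_1)-\ln(\pi/3)\ge3+\ln(6/\pi)>3.64$. With $i=1$ it also gives

$$H(\tau^0_1,\dots,\tau^0_m|V^+)\ge(m-1)h-\ln(\pi/3),\tag{D1}$$

which we shall use below. ∎

## Appendix E: Asymptotics for finite perimeter

*Proof of Theorem 3.* Assume first that $\mathrm{Per}(\mathcal C)<\infty$, and fix $m\ge2$. Let $\pi_x$ be the law under $\mathbb P_x$ of $(\tau_1,\dots,\tau_m,\chi)$, where $\chi$ is the indicator of $\{Y_{T_2}=Y_0\}$. Let $\pi^0_v$ be the law of $(\tau^0_1,\dots,\tau^0_m,1)$ given $V^+=v$.

**Lemma 4.** *The first relation in (5.2) holds. Moreover, $\mathbb E^*\Phi(\pi_{X_0})\to\mathbb E\,\Phi(\pi^0_{V^+})$ for every bounded functional $\Phi$ that is continuous in total variation.*

In particular, the run lengths converge in law under $\mathbb P^*$, and $\mathbb P^*(\chi=1)\to1$. Put $\Delta=\mathcal S/p-\sigma$. By (2.5) and Fatou's lemma, $\liminf\Delta\ge0$.

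Fix an integer $n\geq2$, and put $\bar\tau_i=\min(\tau_i,n)$, $\bar\tau^0_i=\min(\tau^0_i,n)$ and $q=\mathbb P^*(\tau\ge n)$. As $j\to\infty$,

$$q\to n^{-1/2},\qquad \mathbb E^*[\ell(\tau);\tau\ge n]=\Delta+\varepsilon_n+o(1),\tag{E1}$$

where $\varepsilon_n=\mathbb E[\ell(\tau^0_1);\tau^0_1\ge n]$ tends to zero as $n\to\infty$.

*Upper bound.* By stationarity,

$$H^*(Z_1^m)\le H^*(\bar\tau_1^m)+mH^*(\tau|\bar\tau)+2\ln k+mH^*(Y_{T_2}|Y_0).$$

The last term tends to zero by Fano's inequality. The first tends to $H(\bar\tau^0_1,\dots,\bar\tau^0_m)\le H(\tau_1^0,\dots,\tau^0_m)$. Applying (A3) conditionally on $\{\tau\ge n\}$ gives

$$H^*(\tau|\bar\tau)\le(1+\theta)\,\mathbb E^*[\ell(\tau);\tau\ge n]+q\ln(1+1/\theta).$$

Insert these estimates and (E1) into (A1). Let $j$, then $n$, then $m$ tend to infinity. For every $\theta>0$ we obtain

$$\limsup_{j\to\infty}\big[H_{mes}/p-(1+\theta)\Delta\big]\le h.\tag{E2}$$

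*Lower bound.* By the chain rule, $H^*(\tau_1^m|X_0)$ is the sum over $i\le m$ of

$$H^*(\bar\tau_i|X_0,\tau_1^{i-1})+H^*(\tau_i|\bar\tau_i,X_0,\tau_1^{i-1}).$$

In the second term, condition further on $X_{T_{i-1}}$. The strong Markov property and stationarity bound this term below by $H^*(\tau|\bar\tau,X_0)$.

Put $G=\mathbb P_{X_0}(\tau\ge n)$, so that $\mathbb E^*G=q$. Then

$$H^*(\tau|\bar\tau,X_0)=-\mathbb E^*[\ln g_\tau(X_0);\tau\ge n]+\mathbb E^*[G\ln G]\ge\mathbb E^*[\ell(\tau);\tau\ge n]+2q\ln q.$$

For the first summand we used (2.6) and Jensen's inequality on $\{\tau\ge n\}$. For the second we used convexity.

The functional $\Phi(\pi)=\sum_{i\le m}H_\pi(\bar\tau_i|\tau_1^{i-1})$ is bounded and continuous, because $\bar\tau_i$ takes finitely many values. Lemma 4, (A1) and (E1) therefore give

$$\liminf_{j\to\infty}\big[H_{mes}/p-\Delta\big]\ge\frac1m\sum_{i=1}^mH(\bar\tau^0_i|V^+,\tau^0_1,\dots,\tau^0_{i-1})-\frac{\ln n}{\sqrt n}.$$

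As $n\to\infty$, the sum increases to the left side of (D1). Letting $m\to\infty$, we find that the lower limit is at least $h$. Together with (E2) and $\liminf\Delta\ge0$, this gives $H_{mes}/p\sim h+\Delta$. This proves (5.2) and the criterion for (5.3).

*Infinite perimeter.* Suppose that $\sqrt J\,p_J$ is bounded along a sequence $J\to\infty$. The partitions of Lemma 2 then converge in measure to $\mathcal C$ and have bounded perimeters. By lower semicontinuity, $\mathrm{Per}(\mathcal C)<\infty$. Hence infinite perimeter implies $\sqrt j\,H_{mes}\ge\sqrt j\,p_j\to\infty$.

*Regular boundaries.* If $\mu(\Gamma_r)=O(r)$, then (B1) gives $p_j=Q(1)=O(j^{-1/2})$. The perimeter is therefore finite, and (B1) and (5.2) give $Q(t)/p=O(\sqrt t)$ uniformly in $j$. By (A2) and Lemma 4,

$$\frac{Q(t)}p=\sum_{s=1}^t\mathbb P^*(\tau\ge s)\longrightarrow\sum_{s=1}^ts^{-1/2}.$$

Dominated convergence in (2.4) yields $\mathcal S/p\to\sigma$. ∎

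*Proof of Lemma 4.* Put $\epsilon=j^{-1/2}$. Let $\nu$ be the length measure on the union of the reduced boundaries of the cells. Its total mass is $\mathrm{Per}(\mathcal C)$.

We use the structure theorems for sets and partitions of finite perimeter [13, Theorems 2.83, 3.59 and 4.17]. For $\nu$-almost every $z$ there is a unit vector $e$ such that, in the coordinates $x=\exp_z(\epsilon u)$:

- two of the cells converge locally in measure to the half-planes $\{\pm u\cdot e>0\}$;
- $\nu/\epsilon$ converges vaguely to the length measure on the line $\{u\cdot e=0\}$.

Fix such a point $z$. In these coordinates the transition density converges pointwise to $(2\pi)^{-1}e^{-|u-u'|^2/2}$. By Scheffé's lemma, the law of any fixed number of steps converges in total variation.

Every sequence of spins has a subsequence along which the labels converge for almost every $u$. Along it, for almost every $u$ and with $v=|u\cdot e|$,

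$$b(x)\to\Psi(v),\qquad \pi_x\to\pi_v^0,$$

where $\Psi$ is the tail of the standard normal law. The second convergence holds on each atom, since an atom is determined by finitely many labels. It then holds in total variation, because recurrence makes $\pi^0_v$ a probability measure.

Let $B(x,r)$ denote an open cap. For $|u|<R$ we also have $\nu(B(x,R\epsilon))/\epsilon\to2\sqrt{R^2-v^2}$.

Now let $\Phi\ge0$ and $F(x)=b(x)\Phi(\pi_x)$. By Fubini's theorem,

$$\int F\,d\mu\ge\int d\nu(z)\int_{B(z,R\epsilon)}\frac{F(x)}{\nu(B(x,R\epsilon))}\,d\mu(x).$$

Apply Fatou's lemma to the inner integral. The denominator cancels the length of the chords of the disc $\{|u|<R\}$ parallel to the interface. So the lower limit of the inner integral, divided by $\epsilon$, is at least

$$\frac1{2\pi}\int_0^R\Psi(v)\Phi(\pi^0_v)\,dv.$$

This holds along the full sequence, since it holds along a subsequence of every subsequence. Apply Fatou's lemma to the outer integral and let $R\to\infty$. As $V^+$ has density $\sqrt{2\pi}\,\Psi$, we obtain

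$$\liminf_{j\to\infty}\sqrt j\,p_j\,\mathbb E^*\Phi(\pi_{X_0})\ge\frac{\mathrm{Per}(\mathcal C)}{(2\pi)^{3/2}}\,\mathbb E\,\Phi(\pi^0_{V^+}).$$

For $\Phi=1$, this and (3.2) give the asymptotics of $p_j$. Applying the inequality to $\Phi-\inf\Phi$ and to $\sup\Phi-\Phi$ gives the second assertion. ∎
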